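\documentclass[12pt,prd,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Three-flavour conversions of high energy Majorana neutrinos in gamma-ray burst winds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spin-flavour conversions of three Majorana neutrinos leaving the steady magnetized wind of a gamma-ray burst (GRB). The mixings, mass splittings, transition magnetic moments $\mu$ and violation of the equivalence principle (VEP) are arbitrary. We express all transition probabilities exactly through two effective couplings, and prove two-sided bounds on these couplings that hold from the sudden to the adiabatic limit. Neither VEP nor a level crossing is needed for conversion. Without VEP, the adiabatic limit is generically approached exponentially fast in $\xi\simeq0.3\,(|\mu|/10^{-12}\mu_B)(300/\Gamma_w)^2$, where $\Gamma_w$ is the Lorentz factor of a wind with Poynting luminosity $10^{51}$ erg s$^{-1}$. In this limit, normal mass ordering brings the flavour ratio at Earth close to $1:1:1$ for every initial composition, while inverted ordering gives $\nu_\tau$ fractions between about $0.16$ and $0.42$.
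\end{abstract}
\maketitle

\section{Introduction}

GRB fireballs were proposed as sources of neutrinos with energies near $10^6$ GeV by Waxman and Bahcall \cite{WB}. Such neutrinos have not yet been identified \cite{ICGRB}. However, the flavour composition of the diffuse cosmic flux is now measured \cite{IC}, and there are forecasts for measuring that of individual sources \cite{Bust}. Any conversion inside the source has to be understood before these measurements can be interpreted.

Athar \cite{Athar} pointed out that a transition magnetic moment $\mu\sim10^{-12}\mu_B$, together with a VEP \cite{Gasp,MS} of size $\Delta f\sim10^{-25}\,\delta m^2/\mathrm{eV}^2$, can produce a resonant spin-flavour conversion \cite{RSFP} $\bar\nu_\mu\to\nu_\tau$ near a GRB. That estimate uses two unmixed states, a static field and the Landau--Zener approximation. Two-state precession in active galactic nuclei was studied in \cite{EKM}. Since the mixing angles are now known to be large, all six neutrino and antineutrino states must be followed together.

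Three-flavour results are available for a uniform field \cite{LPS} and, numerically, for collapsing stars \cite{Manno}. For real moments, Yasuda \cite{Yas} reduced the problem to $3\times3$ blocks and treated a decreasing field adiabatically, with two-level jump probabilities as corrections. Recent studies of high energy flavour ratios \cite{KOW,PS} consider Galactic and intergalactic fields, where the effect on Majorana neutrinos is negligible at the energies of interest here.

In this paper we solve the six-state problem in a relativistic wind, with no adiabatic or two-level approximation. The evolution equation has the form $H=D+A/r$. For such equations Sinitsyn \cite{Sin} obtained exact constraints on the scattering matrix and the two-level probabilities. Xu \cite{Xu}, extending Jimbo's work \cite{Jimbo}, expressed the monodromy data through limiting values of an isomonodromic flow \cite{JMU,Dub}. His formulae relate these values to the given $A$ asymptotically, for a small ratio of level spacings, with an unspecified constant in the remainder. We borrow this method. Our main addition is a pair of monotone quantities along the flow. They give explicit bounds, Eqs.~(\ref{y3}) and (\ref{y1}), for every ratio of spacings and every $A$. To our knowledge, these bounds and the resulting nonadiabatic three-flavour solution for the wind are new.

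The paper is arranged as follows. Sect.~II gives the fields felt by the neutrino. In Sect.~III we state and derive the conversion probabilities, and then set VEP to zero. Sect.~IV gives the flavour composition at Earth, and Sect.~V discusses the results.

\section{The magnetic field and the gravitational potential in a GRB wind}

We set $\hbar=c=1$ and consider a steady radial wind with velocity $\mathbf v$ and constant Lorentz factor $\Gamma_w\gg1$. It carries an ordered toroidal field $B=L_B^{1/2}/r$, where $L_B$ is the isotropic-equivalent Poynting luminosity in Gaussian units. Neutrinos are produced near $r_p\sim\Gamma_w^2\Delta t$, with $\Delta t$ the variability time. If $L_B$ is of the order of the total luminosity, the comoving field $B/\Gamma_w$ at $r_p$ is the equipartition field used in \cite{WB,Athar}.

The conducting wind also carries the electric field $\boldsymbol{\mathcal E}=-\mathbf v\times\mathbf B$. The helicity of a neutrino moving along the unit vector $\mathbf k$ is flipped by the combination \cite{GS}
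\begin{equation}
\mathbf B_\perp-\mathbf k\times\boldsymbol{\mathcal E}
=(1-\mathbf k\cdot\mathbf v)\,\mathbf B-(\mathbf k\cdot\mathbf B)(\mathbf k-\mathbf v).
\label{beff}
\end{equation}
On a radial path this has a fixed direction and the magnitude
\begin{equation}
\beta(r)=\frac br,\qquad b=\frac{L_B^{1/2}}{2\Gamma_w^2}.
\end{equation}
It is smaller than the comoving field by a factor $2\Gamma_w$, and it decreases more slowly than the $r^{-2}$ profile of \cite{Athar}. With $|\mu|^2=|\mu_{12}|^2+|\mu_{23}|^2+|\mu_{31}|^2$, the strength of the magnetic interaction is the energy independent number
\begin{equation}
\xi=|\mu|\,b\simeq0.30\left(\frac{|\mu|}{10^{-12}\mu_B}\right)
\left(\frac{L_B}{10^{51}\,\mathrm{erg\,s^{-1}}}\right)^{1/2}
\left(\frac{300}{\Gamma_w}\right)^2 .
\label{xi}
\end{equation}
We return to non-radial paths in Sect.~IV.

VEP adds the term $E\phi(r)\Delta f$, where $\Delta f$ is a Hermitian matrix and $\phi=G_NM/r$ for a central mass $M$. This term has the same radial dependence as $\beta$. We neglect matter effects, since the matter phase is only $\sqrt2G_F/\sigma_T\simeq10^{-8}$ times the Thomson depth along the path.

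\section{Neutrino conversions in the wind}

We label the mass states $1,2,3$ by \emph{increasing mass}. For inverted ordering they are thus the states usually called $\nu_3,\nu_1,\nu_2$. In the basis $(\nu_i,\bar\nu_i)$,
\begin{equation}
H=\begin{pmatrix}h&\beta\mu\\ \beta^*\mu^\dagger&h^*\end{pmatrix},\qquad
h=\frac{\mathrm{diag}(m_i^2)}{2E}+E\phi\,\Delta f,\qquad \mu^T=-\mu .
\label{H}
\end{equation}
A constant part of $\phi$ can be absorbed in the mass term, by working in the eigenbasis of their sum. We define
\[
x=\frac{m_3^2-m_1^2}{2E}\,r,\qquad
\epsilon=\frac{m_2^2-m_1^2}{m_3^2-m_1^2},\qquad G=EG_NM\Delta f .
\]
Thus $\epsilon\simeq0.03$ for normal ordering and $\epsilon\simeq0.97$ for inverted ordering.

The $1/r$ term of $H$ connects the pair $(\nu_i,\bar\nu_i)$ to the pair $(\nu_k,\bar\nu_k)$ through
\[
A_{ik}=\begin{pmatrix}G_{ik}&b\mu_{ik}\\-b\mu_{ik}^*&G_{ik}^*\end{pmatrix},
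\]
which is a real multiple of an $SU(2)$ matrix. An $SU(2)$ rotation within each pair changes neither the mass term nor the probabilities summed over $\nu_i$ and $\bar\nu_i$. We rotate pairs 1 and 3 so that $A_{12}$ and $A_{23}$ are multiples of the identity. A common rotation of all three pairs then diagonalizes $A_{31}$. The six equations split exactly into
\begin{equation}
i\frac{d\psi}{dx}=\Big(D+\frac ax\Big)\psi,\qquad D=\mathrm{diag}(0,\epsilon,1),
\label{ev}
\end{equation}
and a second block with $a\to a^*$. The Hermitian $3\times3$ matrix $a$ satisfies
\begin{equation}
a_{ii}=G_{ii},\qquad |a_{ik}|^2=|G_{ik}|^2+b^2|\mu_{ik}|^2,\qquad
\mathrm{Re}(a_{12}a_{23}a_{31})=\tfrac12\mathrm{tr}(A_{12}A_{23}A_{31}).
\end{equation}

Let $\omega_j$ and $v_j$ be the eigenvalues and unit eigenvectors of $a$. We take the $\omega_j$ distinct, the remaining cases being limits. Let $\psi^{(j)}$ be the solution that behaves as $x^{-i\omega_j}v_j$ for $x\to0$. The probability that it leaves the wind with mass $m_i$ is $P_{ij}=\lim_{x\to\infty}|\psi_i^{(j)}|^2$.

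\emph{Main result.} For every $a$ and every $0<\epsilon<1$ there are numbers $y_1,y_3\ge0$, independent of $j$, such that
\begin{align}
P_{3j}&=e^{\pi(\omega_j-a_{33})}\,
\frac{\cosh\pi(2\omega_j-a_{11}-a_{22})-\cosh\pi\sqrt{(a_{11}-a_{22})^2+4y_3}}
{2\prod_{l\ne j}\sinh\pi(\omega_j-\omega_l)},\label{P3}\\
P_{1j}&=e^{\pi(a_{11}-\omega_j)}\,
\frac{\cosh\pi(2\omega_j-a_{22}-a_{33})-\cosh\pi\sqrt{(a_{22}-a_{33})^2+4y_1}}
{2\prod_{l\ne j}\sinh\pi(\omega_j-\omega_l)},\label{P1}
\end{align}
and $P_{2j}=1-P_{1j}-P_{3j}$. These numbers obey
\begin{align}
|a_{12}|^2-\frac{\epsilon}{1-\epsilon}|a_{23}|^2&\le y_3\le|a_{12}|^2+\epsilon|a_{13}|^2,\label{y3}\\
|a_{23}|^2-\frac{1-\epsilon}{\epsilon}|a_{12}|^2&\le y_1\le|a_{23}|^2+(1-\epsilon)|a_{13}|^2.\label{y1}
\end{align}

The bounds are the same for both blocks. For normal ordering, Eq.~(\ref{y3}) fixes $y_3$ to within about $3\%$ of $|a_{13}|^2+|a_{23}|^2$, however large the couplings are. For inverted ordering Eq.~(\ref{y1}) does the same for $y_1$. The division of probability between the two closely spaced states is given by Eq.~(\ref{light}) below.

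For the derivation we replace $\epsilon$ by a variable $s$, so that $D=\mathrm{diag}(u_1,u_2,u_3)=\mathrm{diag}(0,s,1)$. We write $N_i$ for the projector on state $i$.

\emph{(i) Large distances.} The substitution $\psi=(1+F/x)\chi$, with constant $F$, replaces $a$ by $a+[D,F]$ and leaves a remainder $O(x^{-2})$ in the Hamiltonian. Choosing $F$ to cancel the off-diagonal part of $a$ gives
\begin{equation}
\psi_i=e^{-iu_ix}x^{-ia_{ii}}\,[\,C_i+O(1/x)\,],
\label{asy}
\end{equation}
locally uniformly for $0<s<1$. In particular the $P_{ij}$ exist. We may instead cancel only $a_{13}$, $a_{23}$ and their conjugates, and then $F$ stays bounded as $s\to0$. Hence, for $x>X$, state 3 and the pair $(1,2)$ evolve independently up to an error $O(1/X)$. This error is uniform for $0\le s\le\epsilon$ and bounded $a$.

\emph{(ii) A flow that preserves the probabilities.} Define the anti-Hermitian matrix $W$ by
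\[
W_{12}=-\frac{ia_{12}}{s},\qquad W_{23}=\frac{ia_{23}}{1-s},\qquad W_{13}=W_{ii}=0,
\]
so that $[D,W]=i[a,N_2]$. With a prime denoting $d/ds$, let
\begin{equation}
a'=[W,a],\qquad v_j'=Wv_j,
\label{flow}
\end{equation}
starting from the physical values at $s=\epsilon$. This is the isomonodromic flow \cite{JMU,Dub}. It acts by unitary conjugation, so it exists on $0<s<1$ and preserves the $\omega_j$. In components, $a_{ii}'=0$ and
\begin{equation}
\begin{split}
a_{12}'&=-\frac{i(a_{22}-a_{11})a_{12}}{s}-\frac{ia_{13}a_{32}}{1-s},\qquad
a_{13}'=-\frac{ia_{12}a_{23}}{s(1-s)},\\
a_{23}'&=\frac{i(a_{33}-a_{22})a_{23}}{1-s}-\frac{ia_{21}a_{13}}{s}.
\end{split}
\label{comp}
\end{equation}

The relations $[D,W]=i[a,N_2]$ and $a'=[W,a]$ say that the operators $\partial_x+i(D+a/x)$ and $\partial_s+ixN_2-W$ commute. Therefore $(\partial_s+ixN_2-W)\psi^{(j)}$ also solves Eq.~(\ref{ev}). The Frobenius series of $\psi^{(j)}$ shows that this solution is $O(x)$ as $x\to0$. Its norm is independent of $x$, so it vanishes. It follows that
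\[
\partial_s|\psi_i|^2=2\,\mathrm{Re}\sum_{k\neq i}\psi_i^*W_{ik}\psi_k .
\]
Integrate this over a closed interval of $s$, average over $X<x<2X$, and let $X\to\infty$. By Eq.~(\ref{asy}), each term on the right oscillates as $e^{i(u_i-u_k)x}$ and averages to zero. Thus $P_{ij}$ is constant along the flow.

\emph{(iii) Two monotone quantities.} With $J=\mathrm{Im}(a_{12}a_{23}a_{31})$, Eq.~(\ref{comp}) gives
\[
(|a_{12}|^2)'=-\frac{2J}{1-s},\qquad (|a_{13}|^2)'=\frac{2J}{s(1-s)},\qquad (|a_{23}|^2)'=-\frac{2J}{s}.
\]
The sign of $J$ oscillates in general, but $J$ cancels in the combinations
\begin{equation}
\big(|a_{12}|^2+s|a_{13}|^2\big)'=|a_{13}|^2\ge0,\qquad
\Big(|a_{12}|^2-\frac{s\,|a_{23}|^2}{1-s}\Big)'=-\frac{|a_{23}|^2}{(1-s)^2}\le0 .
\label{mono}
\end{equation}
Both combinations are bounded and monotone on $(0,\epsilon]$, and both differ from $|a_{12}|^2$ by $O(s)$. Hence
\begin{equation}
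y_3\equiv\lim_{s\to0}|a_{12}(s)|^2
\end{equation}
exists and lies between their values at $s=\epsilon$. This is Eq.~(\ref{y3}).

\emph{(iv) The limit $s\to0$.} First take $D=N_3$, and drop the label $j$ where it is clear. Rotate states 1 and 2 into the eigenvectors of the upper $2\times2$ block of $a$, whose eigenvalues we call $\lambda_\pm$. The series $\psi=x^{-i\omega}\sum_nc_nx^n$ obeys $(\omega+in-a)c_n=N_3c_{n-1}$. Since
\begin{equation}
[(z-a)^{-1}]_{33}=\frac{(z-\lambda_+)(z-\lambda_-)}{\prod_l(z-\omega_l)},
\label{res}
\end{equation}
the third component sums to
\[
\psi_3=v_3\,x^{-i\omega}\,{}_2F_2\big(1+i\lambda_+-i\omega,\,1+i\lambda_--i\omega;\ \{1+i\omega_l-i\omega\}_{l\ne j};\,-ix\big).
\]
Here $v_3,v_\pm$ are the components of $v_j$. The other two rows of the recursion say that $(\omega+in-\lambda_\pm)c_{n,\pm}$ is a fixed multiple of $c_{n,3}$. So $\psi_\pm$ is the same expression with $v_3\to v_\pm$ and with the parameter $1+i\lambda_\pm-i\omega$ lowered by one.

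For $z=-ix$ and noninteger $\alpha_1-\alpha_2$, the leading large-$x$ terms are \cite{DLMF}
\[
\frac{{}_2F_2(\alpha_1,\alpha_2;\beta_1,\beta_2;z)}{\Gamma(\beta_1)\Gamma(\beta_2)}\sim
\frac{e^zz^{\alpha_1+\alpha_2-\beta_1-\beta_2}}{\Gamma(\alpha_1)\Gamma(\alpha_2)}
+\left[\frac{\Gamma(\alpha_2-\alpha_1)(-z)^{-\alpha_1}}{\Gamma(\alpha_2)\Gamma(\beta_1-\alpha_1)\Gamma(\beta_2-\alpha_1)}
+(\alpha_1\leftrightarrow\alpha_2)\right].
\]
With $g_j=\prod_{l\ne j}\Gamma(1+i\omega_l-i\omega_j)$ this yields
\begin{align}
\psi_3&\to e^{-ix}x^{-ia_{33}}\,
\frac{v_3\,g_j\,e^{\pi(\omega-a_{33})/2}}{\Gamma(1+i\lambda_+-i\omega)\,\Gamma(1+i\lambda_--i\omega)},\label{amp3}\\
\psi_\pm&\to x^{-i\lambda_\pm}\,
\frac{v_\pm\,g_j\,e^{\pi(\lambda_\pm-\omega)/2}\,\Gamma(1+i\lambda_\mp-i\lambda_\pm)}
{\Gamma(1+i\lambda_\mp-i\omega)\prod_{l\ne j}\Gamma(1+i\omega_l-i\lambda_\pm)}.\label{amppm}
\end{align}
Nongeneric parameters are covered by continuity, because the error in (i) is uniform. Now $|v_3|^2$ is the residue of Eq.~(\ref{res}) at $z=\omega$, and $|\Gamma(1+it)|^2=\pi t/\sinh\pi t$. Therefore
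\begin{equation}
|\psi_3|^2\to e^{\pi(\omega-a_{33})}\,
\frac{\sinh\pi(\omega-\lambda_+)\,\sinh\pi(\omega-\lambda_-)}{\prod_{l\ne j}\sinh\pi(\omega-\omega_l)} .
\label{s0}
\end{equation}
We have $\lambda_++\lambda_-=a_{11}+a_{22}$ and $(\lambda_+-\lambda_-)^2=(a_{11}-a_{22})^2+4|a_{12}|^2$. So Eq.~(\ref{s0}) is Eq.~(\ref{P3}) with $|a_{12}|^2$ in place of $y_3$.

For small $s>0$, compare $\psi^{(j)}$ with this solution for the same $a(s)$ and $v_j(s)$. Their difference has norm at most $sx$. Choosing $X=s^{-1/2}$ in (i), we find that $P_{3j}$ differs from Eq.~(\ref{s0}) by $O(\sqrt s)$. By (ii), $P_{3j}$ does not depend on $s$, so letting $s\to0$ proves Eq.~(\ref{P3}).

Finally, $e^{-ix}\psi^*$ solves Eq.~(\ref{ev}) with $D\to1-D$ and $a\to-a^*$. After exchanging the labels 1 and 3, this is the same problem with $\epsilon\to1-\epsilon$. Applying Eqs.~(\ref{P3}) and (\ref{y3}) to it gives Eqs.~(\ref{P1}) and (\ref{y1}). This completes the proof of the main result.

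\emph{(v) The closely spaced pair.} The same limit also determines $P_{1j}$. Beyond $X=s^{-1/2}$ the pair $(1,2)$ obeys a two-level equation. Its solution that starts as $x^{-i\lambda_\pm}$ times an eigenvector keeps this form at $X$, up to an error $sX$. By the recursion used in (iv), its first component is its starting form multiplied by
\[
{}_1F_1(ia_{11}-i\lambda_\pm;\,1+i\lambda_\mp-i\lambda_\pm;\,-isx)\ \to\
\frac{\Gamma(1+i\lambda_\mp-i\lambda_\pm)}{\Gamma(1+i\lambda_\mp-ia_{11})}\,(isx)^{i(\lambda_\pm-a_{11})} .
\]
Let $\Lambda_\pm$ project on the eigenvectors of the upper block. Matching to Eq.~(\ref{amppm}) gives
\begin{equation}
P_{1j}=e^{\pi(a_{11}-\omega_j)}|g_j|^2\lim_{s\to0}\left|\sum_\pm
\frac{(\Lambda_\pm v_j)_1\,s^{i\lambda_\pm}\,\Gamma^2(1+i\lambda_\mp-i\lambda_\pm)}
{\Gamma(1+i\lambda_\mp-i\omega_j)\,\Gamma(1+i\lambda_\mp-ia_{11})\prod_{l\ne j}\Gamma(1+i\omega_l-i\lambda_\pm)}\right|^2 ,
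\label{light}
\end{equation}
with all quantities evaluated along the flow. Omitting the limit causes an error $O(\sqrt s)$ for bounded $a$. This formula is the counterpart of the connection formulae of \cite{Jimbo,Xu}. For inverted ordering it is used after the exchange $1\leftrightarrow3$ described above.

The level crossing of \cite{Athar} is the special case $a_{12}=a_{13}=0$, $a_{22}-a_{33}=g>0$, $|a_{23}|=\xi$. Then $y_3=0$, and the upper eigenstate of the pair $(2,3)$ leaves as state 3 with probability
\begin{equation}
P=\frac{1-e^{-2\pi(\rho-g/2)}}{1-e^{-4\pi\rho}},\qquad \rho=\sqrt{g^2/4+\xi^2}.
\end{equation}
This agrees with the two-level result of \cite{Sin}. It takes the Landau--Zener form $1-e^{-2\pi\xi^2/g}$ when $g\gg\max(1,\xi)$.

\emph{Conversions without VEP.} Let us now set $\Delta f=0$. Rephasing the mass states makes the three $\mu_{ik}$ real. The two blocks act on the vectors $(\psi,\pm i\psi)/\sqrt2$, and in the first one
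\[
a_{ik}=i\varepsilon_{ikl}\Omega_l,\qquad \boldsymbol\Omega=b\,(\mu_{23},\mu_{31},\mu_{12})\equiv\xi\,\mathbf n .
\]
The second block has $\boldsymbol\Omega\to-\boldsymbol\Omega$. The eigenvalues are $0$ and $\pm\xi$, and the null vector is $\mathbf n$. Let $q_i$ be the probability that the null state leaves with mass $m_i$. Eqs.~(\ref{P3}) and (\ref{P1}) become
\begin{equation}
q_{i}=\frac{\sinh^2\pi\sqrt{y_{i}}}{\sinh^2\pi\xi}\quad(i=1,3),\qquad
P_{3,\pm\xi}=\frac{1-q_3}{1+e^{\mp2\pi\xi}},\qquad
P_{1,\pm\xi}=\frac{1-q_1}{1+e^{\pm2\pi\xi}} .
\label{q}
\end{equation}
With $\bar u=n_3^2+\epsilon n_2^2$, the bounds read
\begin{equation}
\frac{\bar u-\epsilon}{1-\epsilon}\le\frac{y_3}{\xi^2}\le\bar u,\qquad
1-\frac{\bar u}{\epsilon}\le\frac{y_1}{\xi^2}\le1-\bar u .
\label{yb}
\end{equation}
Since $\sinh t/\sinh t'\le e^{t-t'}$ for $0\le t\le t'$, it follows that
\begin{equation}
q_3\le e^{-2\pi\xi(1-\sqrt{\bar u})},\qquad q_1\le e^{-2\pi\xi(1-\sqrt{1-\bar u})}.
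\label{exp}
\end{equation}
Thus the states with eigenvalues $-\xi,0,\xi$ become the mass states $1,2,3$, with a failure probability exponentially small in $\xi$. The only exceptions are $\bar u=0$ and $\bar u=1$, where $\mu_{23}$ or $\mu_{12}$ is the only nonzero moment.

No level crossing is involved. The characteristic polynomial of $D+a/x$ is $\lambda(\lambda-\epsilon)(\lambda-1)-(\xi/x)^2(\lambda-\bar u)$. For $0<\bar u<1$ it is positive at $\lambda=0$ and negative at $\lambda=1$, so its three roots are always distinct.

We can also make Eq.~(\ref{light}) explicit. The flow reduces to the time-dependent Euler top \cite{Dub},
\[
\Omega_1'=\frac{\Omega_2\Omega_3}{s},\qquad
\Omega_2'=-\frac{\Omega_1\Omega_3}{s(1-s)},\qquad
\Omega_3'=\frac{\Omega_1\Omega_2}{1-s}.
\]
Put $\alpha=\arg(\Omega_1+i\Omega_2)$ and $\kappa=\lim_{s\to0}\Omega_3$, so that $\kappa^2=y_3$. For the null state, $\lambda_\pm=\pm\Omega_3$ and $(\Lambda_\pm\mathbf n)_1=(n_1\pm in_2)/2$. The two terms in Eq.~(\ref{light}) are then complex conjugates, and we obtain
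\begin{equation}
q_1=(1-q_3)\,\frac{\cos^2\Theta}{\cosh^2\pi\kappa},
\label{q1}
\end{equation}
\begin{equation}
\Theta=\alpha(\epsilon)+\kappa\ln\epsilon+
\arg\frac{\Gamma^2(1-2i\kappa)}{\Gamma^2(1-i\kappa)\,\Gamma(1+i\xi-i\kappa)\,\Gamma(1-i\xi-i\kappa)}+\zeta .
\end{equation}
Here $\zeta=\lim_{s\to0}[\alpha(s)+\kappa\ln s]-\alpha(\epsilon)-\kappa\ln\epsilon$. The top equations give $\alpha'=-\Omega_3/s-\Omega_3\cos^2\alpha/(1-s)$, so
\[
\zeta=\int_0^\epsilon\left[\frac{\Omega_3-\kappa}{s}+\frac{\Omega_3\cos^2\alpha}{1-s}\right]ds .
\]
They also give $|\Omega_3'|\le\xi^2/[2(1-\epsilon)]$ on $(0,\epsilon]$. Hence
\begin{equation}
|\kappa-b\mu_{12}|\le\frac{\epsilon\,\xi^2}{2(1-\epsilon)},\qquad
|\zeta|\le\frac{\epsilon\,(\xi+\xi^2/2)}{1-\epsilon}.
\label{err}
\end{equation}
Eqs.~(\ref{q}) and (\ref{q1})--(\ref{err}) give all the probabilities in closed form, with explicit errors.

As a check, first order perturbation theory in Eq.~(\ref{ev}) gives the final amplitudes $n_3+\xi n_1n_2\ln(1-\epsilon)$ and $n_1-\xi n_2n_3\ln\epsilon$ for the null state. Integrating the top equations to first order in $\xi$, towards $s=0$ and $s=1$ respectively, gives the same values.

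As an example, take $n_i^2=1/3$ and $\epsilon=0.03$. Eqs.~(\ref{q}), (\ref{yb}) and (\ref{q1}) give $0.062<q_3<0.071$ and $q_1<0.10$ at $\xi=1$. At $\xi=2$ they give $q_3<0.0056$ and $q_1<0.0032$, so the conversion is more than $99\%$ complete. For $L_B=10^{51}$ erg s$^{-1}$, the value $\xi=2$ corresponds to $|\mu|\simeq7\times10^{-13}\mu_B$ at $\Gamma_w=100$, and to $7\times10^{-14}\mu_B$ at $\Gamma_w=30$. Both are below the red giant limit of about $10^{-12}\mu_B$ \cite{CR}.

\section{Signatures in the $\nu_\tau$ flux at neutrino telescopes}

We keep $\Delta f=0$ and sum neutrinos and antineutrinos. Let $F^0_\alpha$ be the flavour fractions at production, and $p_i$ the mass fractions after the wind. Vacuum oscillations average out, so the fractions at Earth are $F_\alpha=\sum_i|U_{\alpha i}|^2p_i$.

The fraction of the initial flux in the null states is
\begin{equation}
w=\frac{F_e^0|\mu_{\mu\tau}|^2+F_\mu^0|\mu_{e\tau}|^2+F_\tau^0|\mu_{e\mu}|^2}{|\mu|^2}.
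\end{equation}
The magnetic term anticommutes with helicity, and the initial density matrix commutes with it. The eigenvalues $\pm\xi$ therefore each receive the fraction $(1-w)/2$.

Suppose first that production occurs at $x_p\ll1$. Subtracting $1/2$ from $D$ shows that the mass term changes the state by at most $x_p/2$ in norm on $(0,x_p)$, apart from a phase. Replacing $x_p$ by zero thus changes a probability by at most $x_p/2$. Interference between eigenstates of $a$ carries the factors $x_p^{i(\omega_j-\omega_l)}$. Consider a source for which these factors average to zero over the production region, and which has equal $\nu$ and $\bar\nu$ fluxes. Each block then starts with the populations $w/2$, $(1-w)/4$ and $(1-w)/4$, so that
\begin{equation}
p_i=\frac{1-w}{2}+\frac{3w-1}{2}\,\bar q_i ,
\label{pi}
\end{equation}
where $\bar q_i$ is the mean of $q_i$ over the two blocks.

For large $\xi$, neither the averaging nor the equality of fluxes is needed. For any initial flavour mixture and any $x_p$,
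\begin{equation}
\left|p_i-\frac{1-w}{2}\right|\le\big(q_i+e^{-2\pi\xi}\big)^{1/2}+\frac{x_p(2+x_p)}{4\sqrt{1+\xi^2}},\qquad i=1,3,
\label{strong}
\end{equation}
where $q_i$ is the larger of its values in the two blocks.

To prove this for $i=3$, work in one block and let $\Pi$ project on the eigenvalue $+\xi$ of $a$. Let $\tilde\Pi(x)$ project on the corresponding solution $\psi^{(j)}(x)$, and let $Q(x)$ project on the solution that ends in state 3. Both have rank one, so Eq.~(\ref{q}) gives
\[
\|Q-\tilde\Pi\|=(1-P_{3,+\xi})^{1/2}\le(q_3+e^{-2\pi\xi})^{1/2}.
\]
Next define $K$ by $iK-[a,K]=[D,\Pi]$. It is Hermitian, and its only nonzero blocks are $(i+\xi-a)^{-1}(1-\Pi)D\Pi$ and the adjoint. Hence $\|K\|\le1/(2\sqrt{1+\xi^2})$. The matrix $\Pi+xK$ obeys the evolution equation of $\tilde\Pi$, up to a term of norm $x\|[D,K]\|\le x\|K\|$. The two agree at $x=0$, so $\|\tilde\Pi-\Pi\|\le(x+x^2/2)\|K\|$. Adding the two estimates at $x=x_p$ proves Eq.~(\ref{strong}). The case $i=1$ is the same with $-\xi$.

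The field in the production region need not be ordered. Suppose that it is arbitrary up to some $x_1>x_p$, and that the $\nu$ and $\bar\nu$ fluxes are equal. The magnetic term annihilates the null states whatever its direction. On the other four states it acts as a common rotation of two spins $1/2$, whose total polarization is zero. It therefore preserves the fractions $w$, $(1-w)/2$ and $(1-w)/2$. Eq.~(\ref{strong}) then holds with $x_p\to x_1$ and an additional error $x_1/2$ from the mass term.

This also covers emission at a small angle $\theta_p$ to the radial direction, with azimuth $\varphi$ measured from $\mathbf B$. Eq.~(\ref{beff}) then gives $\beta=(b/r)[1-(\Gamma_w\theta_pr_p/r)^2e^{2i\varphi}]$. Beyond $x_1$, the extra term changes the probabilities by at most $\xi(\Gamma_w\theta_px_p/x_1)^2/2$.

When the errors are small, the composition at Earth is
\begin{equation}
F_\alpha=\frac13+\frac{3w-1}{2}\left(|U_{\alpha,\mathrm{mid}}|^2-\frac13\right),
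\label{line}
\end{equation}
where ``mid'' denotes the state of intermediate mass. This is the adiabatic regime considered in \cite{Yas}. Eqs.~(\ref{exp}) and (\ref{strong}) establish when a wind reaches it. In this regime the source composition and all the moments enter only through $w$.

Table~I evaluates Eq.~(\ref{line}) for $\sin^2\theta_{12}=0.309$ and $\sin^2\theta_{13}=0.0225$ \cite{NuFIT}. For illustration we take $\theta_{23}=45^\circ$ and $\delta_{CP}=-90^\circ$, so that $F_\mu=F_\tau$.

For normal ordering, the intermediate state is an almost equal mixture of the three flavours. We find $0.30\le F_e\le0.35$ for every source, independently of $\theta_{23}$ and $\delta_{CP}$. The usual signature of muon damping \cite{KW}, $F_e\simeq0.22$ \cite{Bust}, is thus erased.

For inverted ordering, $F_\tau$ ranges from $0.16$ to $0.42$. Vacuum oscillations alone, with the same mixing and no initial $\nu_\tau$, give only $0.23$ to $0.39$. For $w=0$ the ratio $F_\tau/F_e$ is $2.6$, compared with $1$ for pion decay without conversions. Double bang rates \cite{LP} scale in proportion to $F_\tau$.

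\section{Results and discussion}

We have solved the spin-flavour evolution of three Majorana neutrinos in a magnetized wind with a Keplerian gravitational potential. Eqs.~(\ref{P3})--(\ref{y1}) replace the two-state Landau--Zener estimate of \cite{Athar}, and hold for all masses, mixings, magnetic moments and VEP couplings. Large conversions do not require VEP. With the measured masses, generic moments give almost complete conversion once $\xi\gtrsim2$. The approach is slower when $\bar u$ is near 0 or 1. This happens, for example, for normal ordering when $\mu_{\mu\tau}$ is the only moment, since then $\bar u\simeq0.03$.

The bounds are exact statements about Eq.~(\ref{ev}), whereas the steady wind is an idealization. With $\delta m^2_{\rm atm}=2.5\times10^{-3}$ eV$^2$,
\[
x_p\simeq0.09\left(\frac{\Gamma_w}{300}\right)^2\left(\frac{\Delta t}{1\,\mathrm{ms}}\right)\left(\frac{2\times10^6\,\mathrm{GeV}}{E}\right).
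\]
The ordered field must also extend well beyond $2E/\delta m^2_{\rm sol}\simeq10^{15}\,\mathrm{cm}\,(E/2\times10^6\,\mathrm{GeV})$. A neutrino overtakes a wind of duration $T$ at $r\simeq2\Gamma_w^2T$. For $T=30$ s and $\Delta t=1$ ms, the two limiting energies are about three decades apart, unless the wind decelerates earlier. Field reversals or turbulence in the outer wind are not covered. With VEP, propagation through large scale gravitational potentials must be treated in addition.

We derive no limit on $\mu$ from present data. If the ordering is normal, however, an electron fraction near $0.22$ from an identified source with such a wind would exclude generic Majorana moments with $\xi\gtrsim2$. For slow, luminous winds this test reaches about an order of magnitude below the stellar cooling limit.

\begin{table}[h]
\caption{The $\nu_\tau$ fraction at Earth from vacuum oscillations alone, and from Eq.~(\ref{line}) for the two mass orderings. A single moment is nonzero in the flavour basis, and $\Delta f=0$.}
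\begin{tabular}{cccccc}
\hline\hline
Source $(e:\mu:\tau)$ & Moment & $w$ & Vacuum & Normal & Inverted\\ \hline
$1:2:0$ & $\mu_{e\mu}$ & $0$ & $0.33$ & $0.33$ & $0.42$\\
$1:2:0$ & $\mu_{\mu\tau}$ & $1/3$ & $0.33$ & $0.33$ & $0.33$\\
$1:2:0$ & $\mu_{e\tau}$ & $2/3$ & $0.33$ & $0.34$ & $0.25$\\
$0:1:0$ & $\mu_{e\mu}$ or $\mu_{\mu\tau}$ & $0$ & $0.39$ & $0.33$ & $0.42$\\
$0:1:0$ & $\mu_{e\tau}$ & $1$ & $0.39$ & $0.35$ & $0.16$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
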